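\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{recall}[proposition]{Recall}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\CHMb}{\overline{CHM}}

\title[Bivariant Chow groups and weight structure]{Bivariant Chow groups and weight structure on motives over a quasi-excellent base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

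\begin{abstract}
We describe in terms of algebraic cycles the heart of the Chow weight structure over every separated quasi-excellent noetherian scheme of finite dimension. The coefficients are $\mathbb{Q}$, or $\mathbb{Z}[1/p]$ for schemes over a field of exponential characteristic $p$. This extends Jin's theorem on quasi-projective schemes over a perfect field to bases which are not assumed to admit regular alterations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bondarko's Chow weight structure (\cite{Bon1}) expresses every geometric motive as an iterated extension of shifts of objects of weight zero. These objects form an additive category, the \emph{heart}. Over a perfect field the heart is the category of Chow motives, so it can be written down using algebraic cycles alone.

Over a base scheme $S$, we consider the following two theories of motives $\D(S)$ with coefficients in a ring $\Lambda$:
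\begin{itemize}
\item[(Q)] $\Lambda=\mathbb{Q}$, and $\D(S)$ is the category of Beilinson motives (\cite{CD1});
\item[(E)] all schemes lie over a field of exponential characteristic $p$, $\Lambda=\mathbb{Z}[1/p]$, and $\D(S)=DM_{cdh}(S,\Lambda)$ (\cite{CD2}). In characteristic zero this means $\Lambda=\mathbb{Z}$.
\end{itemize}
In case (Q), H\'ebert (\cite{Heb}) and Bondarko (\cite{Bon2}) constructed the weight structure for $S$ of finite type over an excellent scheme of dimension at most $2$. Its heart $Chow(S)$ is then generated by motives of regular projective $S$-schemes. For $S$ quasi-projective over a perfect field, Jin (\cite{Jin}) identified $Chow(S)$ with the category $CHM(S)$ of Corti and Hanamura (\cite{CH}), as Bondarko had conjectured. Aranha and Chowdhury (\cite{AC}) proved an analogue for certain quotient stacks over a field.

The weight structure itself exists much more generally. It is obtained by gluing over any separated excellent scheme of finite dimension, in \cite[\S2.3]{Bon2} for (Q) and in \cite{BI} for (E). As Bondarko points out, gluing does not yield a description of the heart. Our purpose is to give one in this whole range. There are two obstacles:
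\begin{enumerate}
\item we do not have a supply of regular proper $S$-schemes with which to generate the heart;
\item Corti--Hanamura's composition law uses the diagonal of a smooth variety, which is not available without a base field.
\end{enumerate}

We therefore allow all normal proper $S$-schemes, and take as correspondences from $X$ to $Y$ the elements of the bivariant Chow group $A_*(X\times_SY/Y)$ of \cite[Chapter 17]{Ful}. Call a proper morphism a \emph{cover} if each fiber has a zero-cycle whose degree is invertible in $\Lambda$; in case (Q) this just means surjective. A cover $\pi:X'\to X$ defines a correspondence ${}^t\pi$ from $X$ to $X'$. Let $\CHMb(S)$ be the category of triples $(X,r,e)$, where $r$ is a twist and $e$ is a projector such that
$$
\text{for every normal cover $\pi$ of $X$, there is $\sigma$ with }\ \sigma\circ{}^t\pi\circ e=e .
$$
This condition is modelled on the theory of Alexander schemes of Vistoli and Kimura (\cite{Vis}, \cite{Kim}). The definition of $\CHMb(S)$ involves only Chow groups. Our main result is the following:

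\begin{theorem}
(see Theorem~\ref{main})
Let $S$ be a separated quasi-excellent noetherian scheme of finite dimension. In both cases (Q) and (E), the categories $Chow(S)$ and $\CHMb(S)$ are equivalent.
\end{theorem}

For regular schemes the condition on $e$ is automatic, and correspondences are ordinary cycle classes on $X\times_SY$. The triples with $X$ regular thus form a category $CHM(S)$, which is Corti--Hanamura's in the setting of \cite{Jin}.

\begin{corollary}
(see Corollary~\ref{literal})
The category $CHM(S)$ embeds fully faithfully in $Chow(S)$, and every object of $Chow(S)$ lies in the image Nisnevich locally on $S$. The embedding is an equivalence if $S$ has characteristic zero, or is of finite type over a quasi-excellent scheme which is either henselian local or of dimension at most $3$.
\end{corollary}

We do not prove that regular schemes suffice globally for every $S$. In case (Q) this is equivalent to a statement of resolution of singularities, namely that every $S$ as above is the image of a regular scheme under a proper morphism (Remark~\ref{limit}). The main theorem does not depend on that statement.

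For the first obstacle, we show that every motive of weight zero is a retract of the Borel-Moore motive of a possibly singular proper scheme (Proposition~\ref{objects}). For the second, we show that motivic and operational bivariant groups, which differ over singular schemes, agree up to passing to a cover (Proposition~\ref{comparison}). The comparison needs a dualizing motive on schemes which have no regular base. We construct it by descent, in analogy with Gabber's dualizing complexes (\cite[XVII]{ILO}); over a regular base, rational duality is due to Cisinski (\cite{Cis}). The geometric input is Gabber's proof of local uniformization, in which we keep track of properness.

\medskip
Chapter~\ref{ch2} deals with the objects of the heart. Chapter~\ref{ch3} deals with the morphisms and ends with the main theorem. Three lemmas, on alterations and on the dualizing motive, are proved in Chapter~\ref{ch4}.

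\section{Borel-Moore motives and their weights}
\label{ch2}

The proofs of Lemmas~\ref{local} and~\ref{dominate} are deferred to Section~\ref{proof_local}.

\smallskip
\noindent\textbf{Conventions.} Schemes are noetherian, separated, quasi-excellent and of finite dimension. An $S$-scheme is of finite type over $S$. We put $M\{r\}=M(r)[2r]$. The Borel-Moore motive of an $S$-scheme $f:X\to S$ is $h(X)=h_S(X)=f_!\one_X$. In $h(X)\{r\}$ we allow $r$ to be a locally constant function on $X$. A proper morphism $\pi:X'\to X$ induces $h(\pi):h(X)\to h(X')$.

\subsection{The categories of motives}

\begin{recall}
\label{recall}
The following facts are in \cite[\S\S14--15]{CD1} for (Q) and in \cite[\S\S5--8]{CD2} for (E). For the compatibilities in (2) and for (5), see \cite{Deg}, \cite{DJK} and \cite[\S2.3]{Jin}.
\begin{enumerate}
\item The categories $\D(S)$ are compactly generated and have the six functors, with base change, projection formula and localization triangles. The compact objects form the thick subcategory $\D_c(S)$ generated by the $h(X)\{r\}$. It is preserved by $f^*,f_*,f_!,f^!$ for $f$ of finite type. It is \emph{continuous}: it takes cofiltered limits of schemes with affine transition maps to colimits.
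\item For $f$ smooth of relative dimension $d$, we have $f^*\{d\}\simeq f^!$. For $f$ quasi-projective of virtual relative dimension $d$ between regular schemes, we have $\one\{d\}\simeq f^!\one$. These \emph{purity isomorphisms} are compatible with composition.
\item If $f$ is a finite universal homeomorphism, $f^*$ is an equivalence.
\item For a field $K$, the thick subcategory generated by the $h(V)\{r\}$ with $V$ regular and projective is $\D_c(K)$. The group $H^a(K,\Lambda(b))$ vanishes if $b<0$, if $a>b$, or if $b=0\ne a$. It is $\Lambda$ for $a=b=0$ and $K^\times\otimes\Lambda$ for $a=b=1$.
\item There are Thom classes and Chern classes, $c_1$ is additive, and the classes of closed immersions between regular schemes satisfy the excess intersection formula.
\end{enumerate}
\end{recall}

\subsection{Covers}

\begin{definition}
A proper morphism $\pi:X'\to X$ is a \textbf{cover} if, for every $x\in X$, the degrees of the closed points of $\pi^{-1}(x)$ generate the unit ideal of $\Lambda$. It is called normal, or regular, if $X'$ is so.
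\end{definition}

Equivalently, $X$ has a finite stratification such that, over each stratum, $X'$ contains finite flat subschemes whose degrees generate the unit ideal. Hence covers are stable under composition and base change, and they spread out from limits. Every scheme has a normal cover, by normalization and noetherian induction.

\begin{lemma}
\label{split}
Let $\pi:X'\to X$ be a cover. Over a dense open subset of $X$, the map $\one\to\pi_*\one$ has a retraction, and $\pi_*\pi^!M\to M$ has a section for every $M$.
\end{lemma}

\begin{proof}
By Recall~\ref{recall}(3) and shrinking, we may suppose that $X$ is regular and connected. We may also suppose that $X'$ contains closed subschemes $V_k$, each finite, radicial and surjective over a finite \'etale $X$-scheme of degree $d_k$, where $\sum a_kd_k=1$ with $a_k\in\Lambda$. The \'etale trace gives $h(V_k)\to\one$, whose composite with $\one\to h(V_k)$ is $d_k$. The combination of these traces with coefficients $a_k$ is a retraction. For the second assertion apply $\underline{\Hom}(-,M)$.
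\end{proof}

\begin{lemma}
\label{local}
Let $X$ be a proper $S$-scheme and $s\in S$. There are a Nisnevich neighborhood $U$ of $s$ and a regular cover $R\to X_U$ such that each component of $R$ is generically finite over its image.
\end{lemma}

\begin{lemma}
\label{dominate}
Let $U$ be an \'etale $X$-scheme and $R\to U$ a cover. There is a cover $X'\to X$ such that $U\times_XX'\to U$ factors through $R$.
\end{lemma}

These lemmas enter through an induction on supports. Let $Z\subset S$ be a nonempty reduced closed subscheme. Say that an \'etale morphism $u:U\to S$ is \emph{adapted} to $Z$ if $u^{-1}(Z)\to Z$ is an open immersion with nonempty image. Let $i$ be the inclusion of $Z-u(U)$ in $S$. For every $M$ supported on $Z$, localization on $Z$ gives distinguished triangles
\begin{equation}
\label{triangles}
u_!u^*M\to M\to i_*i^*M,\qquad i_*i^!M\to M\to u_*u^*M .
\end{equation}
A Nisnevich neighborhood of a generic point of $Z$ becomes adapted after shrinking. The two lemmas therefore give:

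\begin{corollary}
\label{adapted}
For every proper $S$-scheme $X$, there are $U\to S$ adapted to $Z$ and a cover $X'\to X$ such that $X'_U\to X_U$ factors through a regular proper $U$-scheme.
\end{corollary}

\subsection{The weight structure}

\begin{definition}
An object of $\D_c(S)$ has \textbf{weights $\le0$} if it is obtained by extensions and retracts from the $h(X)\{r\}[-n]$, where $X$ is an $S$-scheme, $r\in\mathbb{Z}$ and $n\ge0$. An object $N$ of $\D(S)$ has \textbf{weights $\ge0$} if $\Hom(h(X)\{r\},N[n])=0$ for all $X$, $r$ and $n>0$. The shift $[1]$ raises weights by one. An object with both properties is \textbf{pure}, and pure objects form the category $Chow(S)$.
\end{definition}

The functors $f^*$ and $f_!$ preserve weights $\le0$. By adjunction, $f_*$ and $f^!$ preserve weights $\ge0$.

If $V$ is regular, then $\one_V$ has weights $\ge0$. Indeed, by localization and noetherian induction, it suffices to see that a map $h_V(X)\{r\}\to\one[n]$ with $n>0$ and $X$ reduced vanishes on a nonempty open subset of $X$. By purity, its germ at a generic point $x$ lies in a group $H^{2m+n}(\kappa(x),\Lambda(m))$, which is zero for every $m$. Consequently $h(R)\{r\}$ is pure for every regular proper $S$-scheme $R$.

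For excellent $S$, the next proposition is due to Bondarko and Ivanov (\cite[\S2.3]{Bon2}, \cite{BI}). Their weight structures have the same objects of weights $\le0$ as ours, and so coincide with ours. We recall the gluing argument.

\begin{proposition}
\label{weights}
These classes define a bounded weight structure on $\D_c(S)$.
\end{proposition}

\begin{proof}
Given $M\in\D_c(S)$, we need a triangle $A\to M\to B$ in $\D_c(S)$ with $A$ of weights $\le0$ and $B$ of weights $\ge1$. By Recall~\ref{recall}(4) and continuity, there is a nonempty open $j:U\to S$ such that $j^*M$ lies in the thick subcategory generated by pure objects. So $j^*M$ has bounded weights and has such a triangle $A_U\to j^*M\to B_U$ (\cite[4.3.2, 5.2.2]{Bon1}).

Let $i$ be the complementary closed immersion and $M'$ the fiber of $M\to j_*B_U$. Noetherian induction gives a triangle $A_Z\to i^*M'\to B_Z$ of the same kind. Let $A$ be the fiber of $M'\to i_*B_Z$. Then $A$ is an extension of $i_*A_Z$ by $j_!A_U$, and the cone of $A\to M$ is an extension of $j_*B_U$ by $i_*B_Z$, as required. Boundedness follows from the same induction and the two localization triangles.
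\end{proof}

\subsection{Pure motives as retracts}

\begin{lemma}
\label{extend}
Let $\pi:X'\to X$ be a cover of $S$-schemes and let $N$ have weights $\ge0$. Every map $h(X)\to N$ factors through $h(\pi)$.
\end{lemma}

\begin{proof}
By adjunction we may take $S=X$. Let $j$ be the inclusion of an open subset as in Lemma~\ref{split}, with complement $i:Z\to X$. Given $\gamma:\one\to N$, the composite $\one\to j_*j^*N$ extends to $h(X')$. This extension lifts to $\psi:h(X')\to N$, because $\Hom(h(X'),i_*i^!N[1])=0$. Now $\gamma-\psi\circ h(\pi)$ comes from a map $\one_Z\to i^!N$, which extends to $i^*h(X')$ by noetherian induction.
\end{proof}

\begin{lemma}
\label{kill}
Let $X$ be a proper $S$-scheme and let $M$ have weights $\le-1$. For every $a:M\to h(X)$ there is a cover $\pi$ of $X$ with $h(\pi)\circ a=0$.
\end{lemma}

\begin{proof}
We use noetherian induction on a closed subset $Z$ supporting $M$. Take $u:U\to S$ and $X'\to X$ as in Corollary~\ref{adapted}. The map $u^*M\to u^*h(X')$ factors through a pure object, so it is zero. By \eqref{triangles}, $M\to h(X')$ factors through $i_*i^*M$, which has weights $\le-1$ and smaller support.
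\end{proof}

Let $\mathcal{M}(S)$ be the category of pairs $(X,r)$, with $X$ a normal proper $S$-scheme and $r$ locally constant, whose morphisms are those between the motives $h(X)\{r\}$. We regard it as a full additive subcategory of $\D_c(S)$.

\begin{proposition}
\label{objects}
\begin{enumerate}
\item For every $(X,r)\in\mathcal{M}(S)$, there is a normal cover $X'\to X$ such that $h(X)\{r\}\to h(X')\{r\}$ factors through a pure object.
\item Every pure object is a retract of an object of $\mathcal{M}(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $h(X)\{r\}$ has weights $\le0$, there is a triangle $M\to h(X)\{r\}\to Q$ with $M$ of weights $\le-1$ and $Q$ pure. Apply Lemma~\ref{kill} on each component of $X$.

(2) Call $a:M\to H$ an \emph{approximation} if $H\in\mathcal{M}(S)$ and every map from $M$ to an object of weights $\ge0$ factors through $a$. By Lemma~\ref{extend}, this property persists when $H$ is replaced by a normal cover. An approximation of a pure object has a retraction. So it suffices to show that every $M$ of weights $\le0$ has an approximation.

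For $M=h(X)\{r\}[-n]$ with $n>0$, take $H=0$. For $M=h(X)\{r\}$, choose a compactification $\bar X$ over $S$. The cone of $h(X)\to h(\bar X)$ is $h(\bar X-X)$, so maps to objects of weights $\ge0$ extend to $h(\bar X)\{r\}$. A normal cover of $\bar X$ then gives an approximation. The existence of approximations clearly passes to retracts.

Finally, let $M'\to M\to M''$ be a triangle of objects of weights $\le0$, with approximations $M'\to H'$ and $M''\to H''$. By Lemma~\ref{kill} we may suppose that $M''[-1]\to M'\to H'$ vanishes, so that $M'\to H'$ extends to $M$. Then $M\to H'\oplus H''$ is an approximation. Indeed, given a map from $M$ to an object of weights $\ge0$, we can subtract a map factoring through $H'$ to make it vanish on $M'$. The difference factors through $M''$, hence through $H''$.
\end{proof}

\begin{corollary}
\label{locally}
Nisnevich locally on $S$, every pure object is a retract of some $h(R)\{r\}$ with $R$ regular and proper.
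\end{corollary}

\begin{proof}
Write the object as a retract of $h(X)\{r\}$ and take $R\to X_U$ as in Lemma~\ref{local}. The retraction extends to $h(R)\{r\}$ by Lemma~\ref{extend}.
\end{proof}

\section{Borel-Moore homology and bivariant Chow groups}
\label{ch3}

By a \emph{scheme with a dimension function} $(Y,\delta)$ we always mean a universally catenary one. Each $Y$-scheme $f:T\to Y$ inherits the function $\delta(x)=\delta(f(x))+\operatorname{trdeg}(\kappa(x)/\kappa(f(x)))$. It has Chow groups $CH_n(T)$ (\cite[Chow Homology]{Sta}), which we take with coefficients in $\Lambda$. Push-forward along a cover is surjective on these groups.

A normal scheme is universally catenary, because by quasi-excellence its completed local rings are normal, hence equidimensional. It has the dimension function $-\operatorname{codim}$. Two dimension functions on a scheme differ by a locally constant function, so the choice only affects the numbering below.

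\subsection{The dualizing motive and the niveau spectral sequence}

\begin{definition}
Let $T$ have a dimension function. A \textbf{pinning} of $\omega\in\D(T)$ is a family of isomorphisms $\theta_V:\one_V\{\delta(V)\}\simeq v^!\omega$, indexed by the regular affine $T$-schemes $v:V\to T$, and compatible with the purity isomorphisms of all $T$-morphisms $V'\to V$.
\end{definition}

\begin{lemma}
\label{omega}
There is a pinned object $\omega_T$, unique up to a unique isomorphism respecting the pinning.
\end{lemma}

The proof is in Section~\ref{proof_omega}. By uniqueness, $f^!\omega_T=\omega_{T'}$ for a $T$-scheme $f:T'\to T$, and $\omega_T=\one_T\{\delta(T)\}$ if $T$ is regular. Changing $\delta$ twists $\omega_T$ accordingly.

Over $(Y,\delta)$ we put $\mathbb{D}=\underline{\Hom}(-,\omega_Y)$. For a proper $Y$-scheme $t:T\to Y$ we put
$$
B(T)=\mathbb{D}h(T)=t_*\omega_T .
$$

\begin{corollary}
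\label{bidual}
The map $M\to\mathbb{D}\mathbb{D}M$ is invertible for every $M\in\D_c(Y)$.
\end{corollary}

\begin{proof}
Duality commutes with proper push-forward, and $\omega_R$ is invertible for regular $R$. So the assertion holds for $h(R)\{r\}$ with $R$ regular and proper. It is Nisnevich local, hence holds for pure objects by Corollary~\ref{locally}. These generate $\D_c(Y)$ by Proposition~\ref{weights}.
\end{proof}

For any scheme $Y$ and any $Y$-scheme $W$, we write
$$
H_r(W/Y)=\Hom(h_Y(W)\{r\},\one_Y)
$$
for the Borel-Moore homology group $H^{BM}_{2r,r}(W/Y)$ of \cite{Jin}. These groups have base change, products and proper push-forward (\cite{DJK}). A morphism $f$ as in Recall~\ref{recall}(2) has a class $\eta_f\in H_d(W/Y)$. A section $s$ of a line bundle $L$ on $Y$, with zero scheme $D$, has a class $\eta(L,s)\in H_{-1}(D/Y)$, obtained by pulling back the Thom class.

Let $\alpha\in H_r(W/Y)$, and let $T\to Y$ be a morphism whose source has a dimension function. For $\zeta:\one_T\{n\}\to\omega_T$ put
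$$
\alpha\cap\zeta=\zeta\circ\alpha_T\in\Hom(h_T(W_T)\{n+r\},\omega_T)=\Hom(\one_{W_T}\{n+r\},\omega_{W_T}).
$$
By base change, this pairing commutes with proper push-forward in both variables, and a product of classes acts by the composite of their actions.

\begin{proposition}
\label{chow}
There are isomorphisms $CH_n(T)\simeq\Hom(\one_T\{n\},\omega_T)$, compatible with proper push-forward. For smooth $f$, the class $\eta_f$ acts as the pull-back. The class $\eta(L,s)$ acts as the Gysin map of $(L,s)$.
\end{proposition}

\begin{proof}
As in \cite[\S3.1]{Jin}, we filter $T$ by dimension. In the resulting niveau spectral sequence for $\Hom(\one_T\{n\}[i],\omega_T)$, the pinning identifies the contribution of a point $x$ with $\delta(x)=n+m$ with $H^{2m-i}(\kappa(x),\Lambda(m))$. By Recall~\ref{recall}(4), this group vanishes for $i<0$, and for $i\in\{0,1\}$ it vanishes unless $m=i$. We get an exact sequence
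$$
\bigoplus_{\delta(x)=n+1}\kappa(x)^\times\otimes\Lambda\xrightarrow{\ \partial\ }\bigoplus_{\delta(x)=n}\Lambda\longrightarrow\Hom(\one_T\{n\},\omega_T)\longrightarrow0,
$$
which is functorial for proper push-forward and open restriction.

We use two computations on regular schemes. First, the push-forward $\Lambda\to\Lambda$ along a field extension $K'/K$ of degree $d$ is multiplication by $d$. It suffices to check this for a simple extension. Then $\Spec K'$ is a divisor of $\mathbb{P}^1_K$ with class $d\,c_1(\mathcal{O}(1))$, which is $d$ times the class of a rational point. Second, over a discrete valuation ring $\partial$ is the valuation. Indeed, it kills units, and by pull-back from $\mathbb{A}^1$ it sends a nonzero function $g$ to $\eta(\mathcal{O},g)$, with the appropriate sign convention. For a uniformizer this is the class of the closed point.

Apply these computations to the normalization of $\overline{\{x\}}$, which is finite. They show that $\partial$ is the divisor map and that push-forward is the usual one on cycles. This proves the first assertion.

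By compatibility with push-forward, the other two assertions need only be checked on $[T]$ for $T$ integral. For $\eta_f$ we may pass to dense regular affine open subsets, where the assertion is part of the definition of a pinning. For $\eta(L,s)$ with $s\ne0$, we may normalize $T$ and localize at the generic points of $D$, where it is the second computation. If $s=0$, the class is $c_1(L)$. On a blow-up of $T$ we have $L\simeq\mathcal{O}(D_1-D_2)$ with $D_1,D_2$ effective, and additivity of $c_1$ reduces us to the previous case.
\end{proof}

\subsection{Bivariant classes}

\begin{definition}
(\cite[17.1]{Ful}, \cite[Chow Homology]{Sta})
Let $Y$ have a dimension function and let $W$ be a $Y$-scheme. A \textbf{bivariant class} $c\in A_r(W/Y)$ is a family of homomorphisms
$$
c:CH_n(T)\to CH_{n+r}(W\times_YT),
$$
for all $n$ and all $Y$-schemes $T$, which commutes with proper push-forward, flat pull-back and the Gysin maps of pairs $(L,s)$.
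\end{definition}

\begin{lemma}
\label{central}
For $\beta\in H_r(W/Y)$, the operation $\beta\cap-$ commutes with every bivariant class defined over a $Y$-scheme.
\end{lemma}

\begin{proof}
Call a class \emph{central} if all its base changes to schemes with a dimension function, along arbitrary morphisms, have this property. Linear combinations, products and proper push-forwards of central classes are central. Centrality can be checked after base change to a cover, since push-forward along a cover is surjective on Chow groups. By Proposition~\ref{chow}, the classes $\eta(L,s)$, and $\eta_f$ for $f$ smooth, are central. So are Chern classes, since a flag bundle is a cover.

Let $V\to P$ be a closed immersion of positive codimension between regular schemes. The blow-up of $P$ along $V$ is a cover. By the excess intersection formula, the class of $V\to P$ pulls back to the product of a Chern class with the class of the exceptional divisor. So it is central. Therefore $\eta_f$ is central for every quasi-projective $f$ between regular schemes.

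By noetherian approximation and continuity, $\beta$ is the base change of a class $\beta_0\in H_r(W_0/Y_0)$. Here $Y_0$ is of finite type over $\mathbb{Z}$ in case (Q), and over the prime field in case (E). Every integral scheme of this kind has a regular projective alteration of degree invertible in $\Lambda$ (\cite[Theorem 1.2.5]{Tem2}). Passing to a cover, we may thus suppose that $Y_0$ is regular. Then $H_*(W_0/Y_0)$ is the Chow group of $W_0$, by Proposition~\ref{chow}. By Chow's lemma and alterations again, this group is generated by proper push-forwards of classes $\eta_f$, with $f:V\to Y_0$ quasi-projective and $V$ regular. Hence $\beta_0$ is central.
\end{proof}

Flat pull-backs and Gysin maps are themselves bivariant classes. So $\beta\cap-$ is a bivariant class, and we obtain
$$
\rho:H_r(W/Y)\to A_r(W/Y).
$$

Now let $X$ and $Y$ be proper over a scheme $S$, and write products over $S$ by juxtaposition. Adjunction and base change give
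\begin{equation}
\label{hom}
\Hom(h(X)\{r\},h(Y))=H_r(XY/Y).
\end{equation}
For an $S$-scheme $t:T\to S$ with a dimension function, they also give $CH_n(XT)=\Hom(h(X)\{n\},t_*\omega_T)$. Thus an element $\alpha$ of \eqref{hom} defines, by precomposition, a map $\alpha^\sharp:CH_n(YT)\to CH_{n+r}(XT)$. As a morphism, $\alpha$ is the unit $h(X)\to h(XY)$ followed by the direct image of its adjoint. Therefore
\begin{equation}
\label{sharp}
\alpha^\sharp(\zeta)=pr_*(\alpha\cap\zeta),\qquad pr:XYT\to XT .
\end{equation}

\subsection{Comparison up to a cover}

In this section the base is a normal scheme $Y$. For $T$ proper over $Y$ we use the identification
$$
CH_n(W\times_YT)=\Hom(h(W)\{n\},B(T)).
$$
A class $\xi\in CH_n(T)$ is then a map $\one_Y\to B(T)\{-n\}$, and $\alpha\cap\xi=\xi\circ\alpha$. We omit twists on morphisms.

\begin{lemma}
\label{factor}
Let $N\in\D(Y)$ have weights $\ge0$.
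\begin{enumerate}
\item For $T$ proper, every map $B(T)\to N[1]$ vanishes on $B(T')$ for some cover $T'\to T$.
\item Every map $\gamma:\one_Y\to N$ is a finite sum $\sum\psi_k\circ\xi_k$, where $T_k$ is proper, $\xi_k\in CH_{n_k}(T_k)$ and $\psi_k:B(T_k)\{-n_k\}\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For both parts we use noetherian induction on a reduced closed subscheme $Z$ supporting $N$.

(1) Take $u:U\to Y$ and $T'\to T$ as in Corollary~\ref{adapted}. The map $u^*B(T')\to u^*B(T)$ factors through $h_U(R)\{\delta(R)\}$ with $R$ regular and proper, and this object has no nonzero map to $u^*N[1]$. By \eqref{triangles}, $B(T')\to N[1]$ factors through $i_*i^!N[1]$. The object $i_*i^!N$ has weights $\ge0$ and smaller support, so the induction applies.

(2) Let $T$ be an irreducible component of $Z$ and $n=\delta(T)$. Let $u:U\to Y$ be an open subset which meets $Z$ in a nonempty regular open subset of $T$. Over $U$, the class $[T]:\one\to B(T)\{-n\}$ is the restriction map $\one_U\to h_U(Z\cap U)$. As $N$ is supported on $Z$, the composite $\one_Y\to N\to u_*u^*N$ can therefore be written $\bar\psi\circ[T]$.

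The obstruction to lifting $\bar\psi$ to $N$ is a map $B(T)\{-n\}\to i_*i^!N[1]$. By (1), there is a cover $T'\to T$ on which $\bar\psi$ lifts to $\psi:B(T')\{-n\}\to N$. Choose $\xi\in CH_n(T')$ with image $[T]$. Then $\gamma-\psi\circ\xi$ factors through $i_*i^!N$, and the induction applies.
\end{proof}

\begin{proposition}
\label{comparison}
There is a normal cover $\pi:Y'\to Y$ and, for all $Y$-schemes $W$ and all $r$, a homomorphism $\lambda:A_r(W/Y)\to H_r(W_{Y'}/Y')$ such that
$$
\lambda(\rho(\alpha))=\alpha_{Y'}\qquad\text{and}\qquad\rho(\lambda(c))=c_{Y'}
$$
for all $\alpha\in H_r(W/Y)$ and $c\in A_r(W/Y)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{objects}(1), we can choose $\pi$ such that $h(\pi):\one_Y\to h(Y')$ factors through a pure object. Lemma~\ref{factor}(2) then gives
\begin{equation}
\label{kappa}
h(\pi)=\sum_k\kappa_k\circ\xi_k,\qquad \xi_k\in CH_{n_k}(T_k),\quad \kappa_k:B(T_k)\{-n_k\}\to h(Y').
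\end{equation}
Define
$$
\lambda(c)=\sum_k\kappa_k\circ c(\xi_k)\in\Hom(h(W)\{r\},h(Y'))=H_r(W_{Y'}/Y').
$$
Then $\lambda(\rho(\alpha))=\sum\kappa_k\circ\xi_k\circ\alpha=h(\pi)\circ\alpha$, which is the first formula.

For the second, we must show that $\lambda(c)\cap\zeta=c(\zeta)$ for every $Y'$-scheme $V$ and every $\zeta\in CH_n(V)$. Both sides commute with open restriction, so by compactifying we may suppose that $V$ is proper. Regard $\zeta$ as a morphism in $\D(Y')$, and let $\tilde\zeta:h(Y')\{n\}\to B(V)$ be its image under $\pi_*$. By adjunction,
$$
\tilde\zeta\circ h(\pi)=\zeta\qquad\text{and}\qquad\tilde\zeta\circ\lambda(c)=\lambda(c)\cap\zeta .
$$
By Corollary~\ref{bidual}, the map $\tilde\zeta\circ\kappa_k$ is the dual of a map $\beta_k:h(V)\{n-n_k\}\to h(T_k)$. So, for every $Y$-scheme $X$, composition with $\tilde\zeta\circ\kappa_k$ is the map
$$
\beta_k^\sharp:CH_*(X\times_YT_k)\to CH_*(X\times_YV).
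$$
By \eqref{sharp} and Lemma~\ref{central}, $\beta_k^\sharp$ commutes with $c$. Using this with $X=W$ and $X=Y$, we find
$$
\lambda(c)\cap\zeta=\sum_k\beta_k^\sharp\bigl(c(\xi_k)\bigr)=c\Bigl(\sum_k\beta_k^\sharp(\xi_k)\Bigr)=c\bigl(\tilde\zeta\circ h(\pi)\bigr)=c(\zeta).
$$
This is the second formula.
\end{proof}

\begin{corollary}
\label{regular}
If $Y$ is regular and connected, then $c\mapsto c([Y])$ is an isomorphism $A_r(W/Y)\simeq CH_{\delta(Y)+r}(W)$.
\end{corollary}

\begin{proof}
The map $[Y]:\one_Y\{\delta(Y)\}\to\omega_Y$ is invertible. So \eqref{kappa} holds with $Y'=Y$ and the single class $\xi=[Y]$, and the preceding proof shows that $\rho$ is bijective. For the same reason $\alpha\mapsto\alpha\cap[Y]$ is bijective.
\end{proof}

With rational coefficients, this duality goes back to Kleiman and Thorup (\cite[\S3]{KT}).

\subsection{Description of the heart}

Let $S$ be any scheme satisfying our conventions.

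\begin{definition}
The category $Corr(S)$ has the same objects as $\mathcal{M}(S)$. For $X$ and $Y$ connected we put
$$
\Hom((X,r),(Y,s))=A_{r-s}(XY/Y),
$$
and we extend additively. For $a\in A_*(XY/Y)$ and $b\in A_*(YZ/Z)$, the composite $b\circ a$ acts on a $Z$-scheme $T$ by
$$
CH_*(T)\xrightarrow{\ b\ }CH_*(YT)\xrightarrow{\ a\ }CH_*(XYT)\xrightarrow{pr_*}CH_*(XT).
$$
For an $S$-morphism $\pi:Y'\to Y$, the correspondence ${}^t\pi:(Y,s)\to(Y',s)$ acts on a $Y'$-scheme $T$ by push-forward along the graph $T\to YT$.
\end{definition}

Since bivariant classes commute with push-forward, composition is associative, the identities are the ${}^t\mathrm{id}$, and ${}^t\pi\circ a=a_{Y'}$.

\begin{definition}
The category $\CHMb(S)$ is the full subcategory of the pseudo-abelian envelope of $Corr(S)$ formed by the $(X,r,e)$ with the following property: for every normal cover $\pi:X'\to X$, there is $\sigma:(X',r)\to(X,r)$ with $\sigma\circ{}^t\pi\circ e=e$. The category $CHM(S)$ is the full subcategory of the same envelope formed by the $(X,r,e)$ with $X$ regular.
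\end{definition}

By \eqref{hom}, the maps $\rho$ send morphisms of $\mathcal{M}(S)$ to morphisms of $Corr(S)$, and $\rho(h(\pi))={}^t\pi$. They respect composition. Indeed, if $T$ lies over the target of $\beta$, with graph $\Gamma$, then \eqref{sharp} gives $\rho(\beta)(\zeta)=\beta^\sharp(\Gamma_*\zeta)$ for $\zeta\in CH_*(T)$. Hence
$$
\rho(\beta\circ\alpha)(\zeta)=\alpha^\sharp\beta^\sharp(\Gamma_*\zeta)=pr_*\,\rho(\alpha)\bigl(\rho(\beta)(\zeta)\bigr).
$$
So $\rho$ is a functor, and it extends to pseudo-abelian envelopes. By Proposition~\ref{objects}(2), this defines it on $Chow(S)$.

\begin{theorem}
\label{main}
The functor $\rho$ induces an equivalence $Chow(S)\simeq\CHMb(S)$. It sends $h(X)\{r\}$ to $(X,r)$ for every regular proper $S$-scheme $X$.
\end{theorem}

\begin{proof}
Let $P$ be pure. Choose $\iota:P\to h(Y)\{s\}$ with a retraction $q$, where $(Y,s)\in\mathcal{M}(S)$, so that $\rho(P)=(Y,s,\rho(\iota q))$. For every normal cover $\pi$ of $Y$, Lemma~\ref{extend} gives $q'$ with $q=q'\circ h(\pi)$. Taking $\sigma=\rho(\iota q')$, we see that $\rho(P)$ lies in $\CHMb(S)$.

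For full faithfulness, it suffices to show that $\Hom(H,P)\to\Hom(\rho H,\rho P)$ is bijective for every $H\in\mathcal{M}(S)$. Let $\pi$ be the cover of $Y$ given by Proposition~\ref{comparison}. If $\rho(\alpha)=0$, then $h(\pi)\iota\alpha=\lambda(\rho(\iota\alpha))=0$, so $\alpha=q'h(\pi)\iota\alpha=0$. Given $c:\rho H\to\rho P$, put $\alpha=q'\circ\lambda(\rho(\iota)\circ c)$. Then
$$
\rho(\alpha)=\rho(q')\circ{}^t\pi\circ\rho(\iota)\circ c=\rho(q\iota)\circ c=c .
$$

Finally, let $(X,r,e)\in\CHMb(S)$. By Proposition~\ref{objects}(1), there is a normal cover $\pi$ of $X$ such that ${}^t\pi$ factors through $\rho(Q)$ for some pure $Q$. The relation $\sigma\circ{}^t\pi\circ e=e$ makes $(X,r,e)$ a retract of $\rho(Q)$. Since $\rho$ is fully faithful on the pseudo-abelian category $Chow(S)$, this retract lies in its essential image.
\end{proof}

\begin{corollary}
\label{literal}
The assignment $(X,r)\mapsto h(X)\{r\}$ defines a fully faithful functor $CHM(S)\to Chow(S)$. Every pure object lies in its essential image Nisnevich locally on $S$. It is an equivalence if every proper $S$-scheme has a regular cover. This holds in each of the following cases:
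\begin{enumerate}
\item $S$ is a scheme over $\mathbb{Q}$, not necessarily of finite type;
\item $S$ is of finite type over a quasi-excellent scheme of dimension at most $3$;
\item $S$ is of finite type over a quasi-excellent henselian local ring.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem~\ref{main} and Corollary~\ref{locally}. The third follows from Proposition~\ref{objects}(2) and Lemma~\ref{extend}. Regular covers exist by noetherian induction, using \cite[Theorem 1.1]{Tem1} in case (1), and \cite[Theorem 1.2.5]{Tem2}, which rests on \cite{CP}, in case (2). In case (3), compactify over the henselian ring and apply Lemma~\ref{local} at its closed point.
\end{proof}

\begin{remark}
By Corollary~\ref{regular}, morphisms between regular schemes in $CHM(S)$ are cycle classes on $X\times_SY$. Suppose that $S$ is quasi-projective over a perfect field. The bivariant class with value $\alpha$ on $[Y]$ is then $\zeta\mapsto\delta_Y^!(\alpha\times\zeta)$, where $\delta_Y$ is the diagonal of $Y$. So our composition law is Corti--Hanamura's. Using proper schemes instead of projective ones does not change the category, by Lemma~\ref{extend} and the existence of regular projective covers. We thus recover the main theorem of \cite{Jin}.
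\end{remark}

\begin{remark}
\label{limit}
Suppose that $CHM(S)\to Chow(S)$ is an equivalence. Then $\one_S$ lies in the thick subcategory generated by finitely many $h(R_k)\{r_k\}$ with $R_k$ regular and proper. By considering supports, $\coprod R_k\to S$ is surjective. So in case (Q), the functor is an equivalence for all $S$ if and only if every scheme satisfying our conventions has a regular cover. We do not settle this question.
\end{remark}

\section{Lemmas}
\label{ch4}

\subsection{On Lemmas~\ref{local} and~\ref{dominate}}
\label{proof_local}

The method for Lemma~\ref{local} is Gabber's (\cite[III, V, VII]{ILO}). In case (Q), let $\mathcal{P}$ be the set of all primes. In case (E), fix a prime $\ell\ne p$ and let $\mathcal{P}$ be the set of all other primes. A $\mathcal{P}$-alteration is an alteration whose degree is a product of primes in $\mathcal{P}$. Call an integral scheme $T$ \emph{resolvable} if, for every alteration $T'\to T$ and every closed $Z\subsetneq T'$, there is a projective $\mathcal{P}$-alteration $R\to T'$ with $R$ regular, on which the preimage of $Z$ is the support of a strict normal crossings divisor.

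\begin{recall}
\label{gabber}
\begin{enumerate}
\item (\cite[Theorem 4.3.1]{Tem2}, after \cite{dJ} and \cite[X, Theorem 3.5]{ILO}) An integral scheme which is dominant and of finite type over a resolvable scheme is resolvable.
\item (Partial algebraization, \cite[V, \S\S2--3]{ILO}) Let $A$ be a normal complete local domain of dimension $d\ge2$, and $Z\subsetneq\Spec A$ a closed subset. There is a finite extension $A\subset A'$ of normal local domains, with $A'=A$ in equal characteristic, with the following property. The ring $A'$ is a completed local ring of a scheme $X_0$ of finite type over a complete local ring of dimension $<d$, and the preimage of $Z$ in $\Spec A'$ is the preimage of a closed subset $Z_0$ of $X_0$.
\item (\cite[\S3]{CdJ}) Let $I$ be an ideal in the Jacobson radical of a noetherian ring, and $F_2\to F_1\to F_0$ an exact sequence of finite modules with cokernel $C$. For $m$ large, every complex on the same modules which is congruent to it modulo $I^m$ has a cokernel $C'$ with $\operatorname{gr}_IC'\simeq\operatorname{gr}_IC$.
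\end{enumerate}
\end{recall}

\begin{proof}[Proof of Lemma~\ref{local}]
\emph{Step 1: the spectrum of a complete local domain $A$ is resolvable.} We use induction on $d=\dim A$. For $d\le1$, normalization suffices. Let $d\ge2$, and let $T'$ and $Z$ be given. After a modification, $T'$ is normal and projective over $A$, and $Z$ is the support of a Cartier divisor. Replace $A$ by $\Gamma(T',\mathcal{O})$. Then $T'$ is the blow-up of an ideal generated by distinct nonzero elements $f_1,\dots,f_n$.

Let $Z_1\subsetneq\Spec A$ be a closed subset containing the image of $Z$ and the zeros of all $f_a$ and all $f_a-f_b$ with $a\ne b$. Apply Recall~\ref{gabber}(2) to $Z_1$. We may take $X_0$ affine and integral. It is resolvable by induction and Recall~\ref{gabber}(1), so we can resolve $(X_0,Z_0)$ by a projective $\mathcal{P}$-alteration. Pull it back along the regular morphism $\Spec A'\to X_0$. Some component $R$ of the result is a regular projective $\mathcal{P}$-alteration of $\Spec A$, on which the preimage of $Z_1$ has strict normal crossings.

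Locally on $R$, the elements $f_a$, $f_b$ and $f_a-f_b$ are then monomials in a regular system of parameters, up to units. This forces one of $f_a,f_b$ to divide the other (as in \cite[Lemma 4.7]{BM}). So the ideal $(f_1,\dots,f_n)$ becomes invertible, and $R$ maps to $T'$. The preimage of $Z$ is a divisor contained in the preimage of $Z_1$, so it has strict normal crossings.

\emph{Step 2: an integral proper scheme $X$ over a henselian local ring $(A,\mathfrak{m})$ has a regular $\mathcal{P}$-alteration.} If $X$ lies over the closed point, this follows from Recall~\ref{gabber}(1). Otherwise, after a modification, $X$ is normal and projective and $\mathfrak{m}\mathcal{O}_X$ is invertible. The scheme $\hat X=X\otimes_A\hat A$ is normal, because $A\to\hat A$ is regular. It is connected, because $A$ is henselian. By Step 1 and Recall~\ref{gabber}(1), it has a regular $\mathcal{P}$-alteration $\hat R\subset P\otimes_A\hat A$, where $P=\mathbb{P}^n_X$.

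Choose an exact sequence $F_2\to F_1\to\mathcal{O}$ with cokernel $\mathcal{O}_{\hat R}$, where the $F_i$ are sums of powers of an ample line bundle $L$ on $P$. The entries of the maps lie in modules $\Gamma(P,L^k)\otimes_A\hat A$ with $\Gamma(P,L^k)$ finite over $A$. So the vanishing of the composite is expressed by finitely many polynomial equations over $A$. By Artin approximation (\cite{Pop}), there is a complex on $P$ congruent to this one modulo $\mathfrak{m}^m$, with $m\ge2$ as large as we wish. Its cokernel defines a closed subscheme $R\subset P$ which agrees with $\hat R$ modulo $\mathfrak{m}^m$. Apply Recall~\ref{gabber}(3) on a finite affine covering of $P\otimes_A\hat A$, localized along the closed fiber. For large $m$ it gives $\operatorname{gr}_{\mathfrak{m}}\mathcal{O}_R\simeq\operatorname{gr}_{\mathfrak{m}}\mathcal{O}_{\hat R}$ on each chart.

It follows that the common closed fiber of $R$ and $\hat R$ is a Cartier divisor in $R$, as it is in $\hat R$. At its points, the two schemes have the same dimension and the same embedding dimension. So $R$ is regular along this fiber, hence everywhere by properness. The fiber is connected, so $R$ is integral. The image of $R$ in $X$ is irreducible and strictly contains the closed fiber of $X$, which is a nonempty divisor. Hence $R\to X$ is surjective.

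Let $x$ be a generic point of that divisor. The local rings of $X$ and $\hat X$ at $x$ are discrete valuation rings, over which $R$ and $\hat R$ are respectively proper and flat. The two fibers over $x$ coincide. So $R\to X$ is generically finite, of the same degree as $\hat R\to\hat X$.

\emph{Step 3.} Let $A$ be the henselization of $S$ at $s$, which is quasi-excellent. By Step 2, with $\ell$ varying in case (E), every integral closed subscheme of $X_A$ has finitely many regular alterations whose degrees generate the unit ideal of $\Lambda$. Their disjoint union is a cover over a dense open subset. Noetherian induction gives a cover of $X_A$ of the required kind.

It spreads out to a cover $R\to X_U$ for a Nisnevich neighborhood $U$ of $s$, and $R$ is regular along the fiber over the base point. Since $R$ is proper over $U$ and has open regular locus, we can shrink $U$ so that $R$ is regular and each of its components meets that fiber. The generic points of $R$ then lift to generic points of $R_A$. So each component is generically finite over its image.
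\end{proof}

\begin{proof}[Proof of Lemma~\ref{dominate}]
By noetherian induction, and by varying $\ell$, it suffices to take $X$ integral and to find a $\mathcal{P}$-alteration $X'\to X$ with the factorization property. Let $K$ be the function field of $X$. In case (Q), let $\Omega$ be an algebraic closure of $K$. In case (E), let $\Omega$ be the perfect closure of the fixed field of an $\ell$-Sylow subgroup of the absolute Galois group.

Then $R\to U$ has a section over $U_\Omega$. This is clear in case (Q). In case (E), all finite extensions of the residue fields of $U_\Omega$ have $\ell$-power degree, while each fiber has a closed point of degree prime to $\ell$. The section is defined over a finite subextension $K'$ of $\Omega$.

Let $X_1$ be the normalization of $X$ in $K'$, and $\Gamma\subset R\times_XX_1$ the closure of the section. By \cite[5.2.2]{RG}, there is a normal modification $X'\to X_1$ over which the strict transform $\Gamma'$ is flat, hence quasi-finite. The map $\Gamma'\to U\times_XX'$ is then finite and birational, with reduced source and normal target. So it is an isomorphism, and this gives the factorization.
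\end{proof}

\subsection{On Lemma~\ref{omega}}
\label{proof_omega}

We regard $T\mapsto\D(T)$, with the functors $f^!$, as a presheaf of stable $\infty$-categories (\cite{Kha}). Call a morphism a \emph{basic covering} if it is a cover or a Nisnevich covering. By Lemma~\ref{local}, every $T$ is the target of a composite of basic coverings whose source is regular and affine.

\begin{proof}[Proof of Lemma~\ref{omega}]
\emph{Step 1: $\D$ satisfies \v Cech descent for every basic covering $f$.} The functor $f^!$ preserves colimits, since its left adjoint $f_!$ preserves compact objects. By proper or \'etale base change, $f_!$ commutes with $g^!$ for the morphisms $g$ in the augmented \v Cech nerve. If $f^!M=0$, then $M$ vanishes on a dense open subset, by Lemma~\ref{split} or because $f$ has a section there. Localization and noetherian induction give $M=0$, so $f^!$ is conservative. These are the hypotheses of the descent criterion \cite[Corollary 4.7.5.3]{Lur}.

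\emph{Step 2.} Let $\omega$ and $\omega'$ be pinned objects on $T_0$. For a $T_0$-scheme $t:T\to T_0$, let $F(T)=\map(t^!\omega,t^!\omega')$ be the mapping spectrum. We claim that it is coconnective, that is, $\Hom(t^!\omega,t^!\omega'[n])=0$ for $n<0$.

For $T$ regular and affine, this group is $H^n(T,\Lambda(0))$, which vanishes by localization, purity and Recall~\ref{recall}(4). Coconnective spectra are stable under limits, so descent gives the claim for all regular $T$.

In general we use induction on $\dim T$. By Nisnevich descent, we may suppose that $T$ has a cover $\pi:R\to T$ as in Lemma~\ref{local}, since this property passes to \'etale $T$-schemes. Let $j$ be the inclusion of a dense open subset as in Lemma~\ref{split}, with complement $Z$. Both $Z$ and $R_Z$ have dimension $<\dim T$. The fibers of $F(T)\to F(Z)$ and of $F(R)\to F(R_Z)$ are respectively
$$
\map(j_*j^*t^!\omega,\ t^!\omega')\qquad\text{and}\qquad\map(j_*j^*\pi_*\pi^!t^!\omega,\ t^!\omega').
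$$
The second is coconnective, and the first is a retract of it by Lemma~\ref{split}. As $F(Z)$ is coconnective, the claim follows.

\emph{Step 3: uniqueness.} By Steps 1 and 2, $\pi_0F$ satisfies the sheaf condition for basic coverings. In particular, its sections are determined by their restrictions to regular affine schemes $V$. On these, the pinnings give compatible sections $\theta'_V\theta_V^{-1}$.

Suppose that $T'\to T$ is a basic covering and that $T'$ carries a section with these restrictions. Its two pull-backs to $T'\times_TT'$ agree, so it descends to $T$. The descended section has the prescribed restriction to every regular affine $T$-scheme $V$, as one checks on $V\times_TT'$. Hence every $T$ carries a unique such section. It is invertible, by symmetry in $\omega$ and $\omega'$.

\emph{Step 4: existence.} Let $\mathcal{G}(T)$ be the space of pinned objects, that is, the covering space of the core of $\D(T)$ whose fiber at $\omega$ is the set of pinnings of $\omega$. It is a presheaf in $T$. By Steps 2 and 3, it is empty or contractible. It is nonempty for regular $T$, by Recall~\ref{recall}(2). So it remains to show that nonemptiness descends along a basic covering $T'\to T$.

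Let $T'_\bullet$ be the \v Cech nerve. The space $\lim\mathcal{G}(T'_\bullet)$ is contractible, and by Step 1 it determines an object $\omega\in\D(T)$. Let $v:V\to T$ be a regular affine $T$-scheme. Both $v^!\omega$ and $\one_V\{\delta(V)\}$ come from points of the contractible space $\lim\mathcal{G}(V\times_TT'_\bullet)$. This gives an isomorphism $\theta_V$, which is the only one whose pull-back to $V\times_TT'$ respects the pinnings. By this characterization the $\theta_V$ are compatible, so they form a pinning of $\omega$.
\end{proof}

\end{document}
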